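# Plaquette valence-bond order in the staggered-flux SU(N) Hubbard model at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled SU($N$) Hubbard model on the square lattice with staggered flux $\phi$ is a plaquette valence-bond solid when $\cos\phi<37/60$, $N$ is large and even, and $N^{5/4}\ll U/t\ll N^{3/2}$. The result holds for exact ground states at fixed $N$, uniformly in the system size, and gives the asymptotic value of the order parameter. The flux threshold is sharp: on its other side the plaquettes break up into dimers. Ring exchange forms the plaquettes, and zero-point fluctuations align them into a crystal. The proof does not use spatial reflection positivity.

## I. Introduction

Fermions with many flavors can form Mott insulators that break a lattice symmetry instead of the spin symmetry. Quantum Monte Carlo simulations of the half-filled square-lattice Hubbard model find such a valence-bond solid (VBS) for SU(6) at zero flux [1] and for SU(4) at flux $\pi$ [2]. Reference [2] suggested that ring exchange stabilizes it. Xu, Wang, Zhou and Wu [3] then varied a staggered flux in the SU(4) model. They found a flux-induced VBS in a bounded window of $U$, and interpreted part of it as a plaquette state.

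The analytic picture comes from the large-$N$ Heisenberg model [4]. Its saddle points are degenerate tilings by dimers and four-site boxes [5,6]. The $1/N$ correction favors columnar order [7], while added four-spin terms select dimers or boxes in mean-field theory [8]. These calculations do not control the thermodynamic limit at finite $N$.

Rigorous results on related models use reflection positivity. Examples are columnar order in a quantum dimer model [9] and in packings of $2\times2$ squares [10], and order by disorder at large spin [11]. For hopping fermions that method needs flux $\pi$ [12]. Recently, Néel order in the SU(2) Hubbard model was obtained from local measurements and an exponential tilt of the ground state [13]. We use a tilt of the same kind. A different quantum Peierls argument appears in Ref. [14]. We know of no published proof of VBS order in the square-lattice Hubbard model at any $N$ or flux.

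In this paper we prove a flux-induced plaquette VBS in the model of Ref. [3] for all sufficiently large even $N$. The main difficulty is that rows of plaquettes slide freely at leading order. We resolve their zero-point energy to vanishing error, and then remove domain walls directly from the quantum state.

## II. Model

On an $L\times L$ torus, with $L$ and $N$ even, let
$$E_{ij}=\sum_{\alpha=1}^Nc^\dagger_{i\alpha}c_{j\alpha}-\frac N2\delta_{ij},\qquad Q_i=E_{ii}.$$
These operators obey $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}$. The Hamiltonian is
$$H=-\sum_{b=\langle ij\rangle}K_b+\frac U2\sum_iQ_i^2,\qquad K_b=t_{ij}E_{ij}+\mathrm{H.c.}\tag{1}$$
For $i$ on the even sublattice, $t_{ij}=te^{i\phi/4}$ on horizontal bonds and $te^{-i\phi/4}$ on vertical bonds. A translation that exchanges the sublattices is a symmetry when combined with a particle-hole transformation. "Translation" always includes this.

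The minimum $\mathcal E_0$ of $H$ on Fock space is attained at half filling, by Lieb's argument [15]. Indeed, a particle-hole transformation of half the flavors gives $H=h\otimes1+1\otimes\bar h-U\sum_in_i\otimes n_i$. Regard a ground state of definite particle numbers as a matrix $\Psi$. Its energy is at least the average energy of $(\Psi^\dagger\Psi)^{1/2}$ and $(\Psi\Psi^\dagger)^{1/2}$, and both are half filled. We may therefore use trial states of any particle number.

## III. Plaquette long-range order

Put $\gamma_{ij}=E_{ij}/N$ and define the bond strength
$$s_b=\tfrac12(\gamma_{ij}\gamma_{ji}+\gamma_{ji}\gamma_{ij}).$$
An isolated singlet dimer has $s_b\approx1/4$. There are four periodic tilings $\sigma$ by $2\times2$ plaquettes, which we call crystals. Let $s_b^\sigma=1/8$ on bonds inside the plaquettes of $\sigma$, and $s^\sigma_b=0$ otherwise. The VBS structure factor of Ref. [3] is
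$$\chi_D=L^{-2}\sum_{a=x,y}\Big\langle\Big(\sum_i(-1)^{i_a}K_{\langle i,i+\hat e_a\rangle}\Big)^2\Big\rangle .$$
Throughout we fix $0<\epsilon\le1/8$ and assume
$$N^{5/4+\epsilon}\le U/t\le N^{3/2-\epsilon}.\tag{2}$$

**Theorem 1.** Let $\cos\phi<37/60$, $\theta>0$ and $k\ge1$. There are $N_0,L_0$ such that the following holds for all even $N\ge N_0$ and $L\ge L_0$. Every half-filled ground state has probabilities $w_\sigma$ with
$$\Big|\langle s_{b_1}\cdots s_{b_k}\rangle-\sum_\sigma w_\sigma s^\sigma_{b_1}\cdots s^\sigma_{b_k}\Big|\le\theta\tag{3}$$
for all bonds, however far apart. As $L\to\infty$ at fixed $N$, all limit points of $\sqrt{\chi_D}/L$ lie within a factor $1\pm\theta$ of $t^2N^2/(2\sqrt2\,U)$.

Thus the orders at $(\pi,0)$ and $(0,\pi)$ are present simultaneously and with equal amplitude, which distinguishes plaquette from columnar order.

**Theorem 2.** Let $\cos\phi>37/60$. In half-filled ground states, $L^{-2}\sum_b\langle s_b(\frac14-s_b)\rangle\to0$ as $N\to\infty$, uniformly in $L\ge L_0$.

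In a plaquette crystal this quantity equals $1/64$, so the threshold in Theorem 1 is sharp.

## IV. Large-$U$ effective theory

### A. Semiclassical estimates

We measure energies in units of $t^2N/U$ and set
$$u=\frac U{Nt},\quad A=\frac N{u^2},\quad\eta=N^{-\epsilon},\quad\delta=N^{-1/5},\quad n=\lceil2/\epsilon\rceil .$$
In these units $U=u^2N$ and $\|K_b\|\le uN$. By (2), $N^{2\epsilon}\le A\le N^{1/2-2\epsilon}$. Constants $C,c>0$ do not depend on $N$, $U$, $L$ or the state, and $o(1)$ means $O(N^{-c})$. Distances are in the maximum norm.

A *polynomial* is a polynomial of bounded degree in the $\gamma_{ij}$ on a bounded number of sites. The commutator of two polynomials is $1/N$ times a polynomial, so reordering costs $O(1/N)$. A *classical configuration* is a Hermitian matrix $\gamma$ of norm at most $1/2$. For a plaquette $p$ define
$$F_p=\sum_{b\subset p}(s_b-\tfrac18)^2,\qquad\mu_p=1-\sum_{i,j\in p}\gamma_{ij}\gamma_{ji}.$$
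Classically,
$$\sum_{i\in p,\,j\notin p}|\gamma_{ij}|^2\le\mu_p\le4\sqrt{F_p}.\tag{4}$$

**Lemma 1.** Let $P$ be a polynomial with coefficients of size at most $M$.

(a) If $P$ is self-adjoint and classically nonnegative, then $P\ge-CM/N$.

(b) Let $z=F_p-\zeta$, where $\zeta$ is at distance at least $a\ge1/N$ from the spectrum of $F_p$. For each fixed integer $j$, $\|z^jPz^{-j}-P\|\le CM/(Na)$. Here the coefficients may be functions of the charges $Q_i$.

*Proof.* The local Fock space is the $N$-fold tensor power of the one-flavor space. Up to $O(M/N)$, $P$ is the permutation average of an operator on a bounded number $k$ of flavors. The quantum de Finetti theorem [16] states that the $k$-factor marginal of a permutation-invariant state on $(\mathbb C^d)^{\otimes N}$ is within $O(d^2k/N)$, in trace norm, of a mixture of states $\varrho^{\otimes k}$. Each $\varrho$ gives a classical configuration, which proves (a). For (b), use $z^jPz^{-j}=\sum_l\binom jl\mathrm{ad}_{F_p}^l(P)z^{-l}$, and take adjoints for $j<0$. ∎

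### B. Superexchange and ring exchange

Apply the canonical transformation of Ref. [17] to fifth order. At each order it removes the terms that change $\frac U2\sum Q_i^2$, dividing them by that change, which is a nonzero multiple of $U$. The generator $S$ is a sum of terms on connected sets of at most five bonds. Each is a polynomial of size $O(1/u)$, with functions of the charges as coefficients. For local $O$ we have $\|\mathrm{ad}_S^kO\|\le k!(C/u)^k\|O\|$. Hence the Lie series converges, and the orders above five have norm $O(U/u^6)=o(1)$ per site.

Each retained term commutes with the projector onto the neutral states ($Q_i=0$) of its support. On these states odd orders vanish, because the lattice is bipartite, and the second order is $-2N\sum_bs_b$.

The recursion uses only the charge carried by each $E_{ij}$. Up to reorderings of size $A/N$, the fourth order therefore follows by replacing $E_{ij}$ with $N\gamma_{ij}e^{i(\vartheta_i-\vartheta_j)}$, where the $\gamma_{ij}$ commute and $\vartheta_i$ is conjugate to $Q_i$. This is a rotor model, as in Ref. [18]. Ordinary perturbation theory gives three coefficients:

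- A single bond gives $4-\frac12=\frac72$.
- Two bonds with a common site give $8-8(1+\frac13)=-\frac83$.
- A ring has 16 orderings with middle energy $U$ and 8 with middle energy $2U$, giving $-20$ for each orientation.

We obtain
$$H'=e^SHe^{-S}=\hat H+\sum_ZB_Z+\sum_ZB'_Z,\qquad\hat H=\sum_i\Big[\frac U2Q_i^2-N\sum_{b\ni i}s_b+Av_i\Big],\tag{5}$$
where, with symmetric ordering,
$$v_i=\frac74\sum_{b\ni i}s_b^2-\frac83\sum_{\{b,b'\}\ni i}s_bs_{b'}-10\sum_{\square\ni i}\mathrm{Re}\big(e^{\pm i\phi}\gamma_{12}\gamma_{23}\gamma_{34}\gamma_{41}\big).$$
All terms are translation covariant and have connected supports. The $B_Z$ involve at most five bonds and vanish on neutral states, so $\pm B_Z\le o(1)U\sum_{i\in Z}Q_i^2$. The others obey $\sum_{Z\ni i}\|B_Z'\|=o(1)$.

We write $\hat H_Z$ for the terms of $\hat H$ inside a set $Z$. When working in $Z$, entries of $\gamma$ that leave $Z$ are set to zero.

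### C. Dimers and boxes

For $i,j\in Z$ put
$$d_j=\tfrac14-\sum_{b\ni j}s_b,\qquad D_i=\sum_{j\in Z,\ |j-i|\le2}d_j .$$
A *box* is a plaquette on which $2\gamma$ is a unitary map between the two sublattices. Its bonds have strengths $x/4$ and $(1-x)/4$ with $0\le x\le1$, and $\gamma_{12}\gamma_{23}\gamma_{34}\gamma_{41}=-x(1-x)/16$. On a box,
$$v_i=\frac{7-\kappa\,x(1-x)}{64},\qquad\kappa=\frac{74}3-40\cos\phi .\tag{6}$$
A dimer has $v_i=7/64$. The condition $\kappa>0$ is exactly $\cos\phi<37/60$. We assume it until the proof of Theorem 2, and write $v_*$ for the minimum of (6), attained at $x=1/2$.

**Lemma 2.** The following hold for classical configurations on $Z$, with $i\in Z$ and $\lambda\ge CA$.

(a) $\lambda D_i+A(v_i-v_*)\ge cA\min_{p\ni i}F_p-CA^2/\lambda$.

(b) $\mu_p\le C(D_i+F_p^{2n+1})$ if $i\in p\subset Z$.

(c) If $Z$ is one plaquette, $v_i-v_*\le C(s_{12}-\frac18)^2+C\sqrt{D_i}$.

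*Proof.* The matrix $\frac14-\gamma^2$ is nonnegative, with diagonal entries at most $d_j$. The entries of row $j$ of $\gamma$ that are not on bonds have squared sum at most $d_j$. Hence, for $j\ne k$,
$$\Big|\sum_l\gamma_{jl}\gamma_{lk}\Big|\le C\sqrt{d_j+d_k},\tag{7}$$
where $l$ runs over the common neighbors of $j$ and $k$.

Suppose $D_i=0$. By (7), two collinear bonds at a site cannot both be occupied, and two perpendicular ones force the rest of their plaquette. So $i$ belongs to a dimer or a box, as in Ref. [6].

Consider first the compact set where every plaquette at $i$ has a bond with $s_b\le1/10$. There $D_i=0$ implies $v_i-v_*\ge c$. By compactness $v_i-v_*\ge c-CD_i$, with a smaller $c$, and (a) follows.

Otherwise some $p\ni i$ has all $s_b>1/10$. Equation (7) for collinear bonds shows that bonds leaving $p$ have $s_b\le CD_i$. Equation (7) for the diagonals, with a polar decomposition, puts $\gamma_p$ within $C\sqrt{D_i}$ of a box. Thus $\mu_p\le CD_i$ and $v_i-v_*=\kappa F_p/16+O(\sqrt{D_i})$. This gives (a). It also gives (b), since a plaquette with a weak bond has $F_p\ge c$. The same polar decomposition gives (c). ∎

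### D. One plaquette

Let $h_p=\hat H_p$ and $m_p=N\mu_p+4$. The operator $Nm_p$ is the deficit of the U(4) Casimir $\sum_{i,j\in p}E_{ij}E_{ji}$ from its maximum $N^2+4N$, so $m_p\ge0$. Let $\nu_p\ge0$ be the sum of $\gamma_{ij}\gamma_{ji}$ over non-adjacent ordered pairs in $p$, including $i=j$. With $\mathcal E_*=-N-4+4Av_*$,
$$h_p=\mathcal E_*+m_p+N\nu_p+A\sum_{i\in p}(v_i-v_*)+\frac U2\sum_{i\in p}Q_i^2.\tag{8}$$

**Lemma 3.** We have $h_p\ge\mathcal E_*+m_p+cAF_p-o(1)(1+m_p)$. There is a neutral singlet $\Psi_*$, supported in $F_p\le\eta$, with $m_p\Psi_*=0$ and $\langle h_p\rangle\le\mathcal E_*+o(1)$.

*Proof.* On one plaquette $D_i=\mu_p+\nu_p$. The lower bound follows from Lemmas 2(a) and 1(a) with $\lambda=N^{1-2\epsilon}$, for which $A^2/\lambda$ and $\lambda/N$ are $o(1)$.

The half-filled singlet sector carries the U(4) representation $(N,N,0,0)$. So does the total-spin-zero sector of two-component Schwinger bosons on four sites. Neutral states are therefore singlets of four spins $N/4$, and $s_{ij}=k(k+1)/N^2$ when $i,j$ have total spin $k$.

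Let $\Psi_0$ pair each diagonal into a singlet. Then $m_p\Psi_0=\nu_p\Psi_0=0$. Spins 1 and 2 are independent and maximally mixed, so $k$ has probability $(2k+1)/(N/2+1)^2$.

Take a smooth bump $\omega$ of the variable $N^{1/4}(s_{12}-\frac18)$. Then $\|\omega\Psi_0\|^2\ge cN^{-1/4}$, while
$$\langle\omega\Psi_0|N\nu_p|\omega\Psi_0\rangle=\tfrac12\langle[\omega,[N\nu_p,\omega]]\rangle\le CN^{-1/2}.$$
By Lemma 2(c) and $A\sqrt{D_i}\le\lambda D_i+A^2/\lambda$, the normalized state has energy at most $\mathcal E_*+o(1)$. The lower bound then gives $\langle F_p\rangle=o(1)\eta$.

Finally, localize with a smooth partition $\omega_1^2+\omega_2^2=1$ in $F_p/\eta$. The double-commutator cost is $O(1/N\eta^2)$. The part that reaches above $F_p=\eta$ has weight $o(1)$ and energy at least $\mathcal E_*-o(1)$, so we may discard it. ∎

## V. Alignment mechanism

Two disjoint adjacent plaquettes are *aligned* if two bonds join them, and *offset* if only one does. We show that their interaction energies are
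$$e_2=\sqrt3-3\quad\text{(aligned)},\qquad e_1=\sqrt2-2\quad\text{(offset)}.\tag{9}$$
Since $2e_1-e_2=2\sqrt2-\sqrt3-1>0$, sliding a row costs energy.

Errors will be controlled by
$$\mathcal N_p=1+m_p+U\sum_{i\in p}Q_i^2+N^2G_p^{2n+1},\qquad G_p=\frac{F_p+\eta}{\sqrt\eta}.$$
In $\Psi_*$ we have $\langle\mathcal N_p\rangle\le C$. For a pair $p,q$, we write $O\simeq0$ if $|\langle O\rangle|\le o(1)\langle\mathcal N_p+\mathcal N_q\rangle$ in every state. The symbol $\lesssim$ denotes an inequality up to such a term.

Let $V_{pq}=-2N\sum s_b$, summed over the joining bonds, and let
$$n_{pq}=\frac1{2N}\sum_{i\in p,\,j\in q}(E_{ij}E_{ji}+E_{ji}E_{ij})-4 .$$

**Lemma 4.** There is a unitary $\mathcal U_{pq}$ on $p\cup q$, commuting with all charges, with the following properties. Here $e_{pq}$ is $e_1$ or $e_2$.

(a) Conjugation by $\mathcal U_{pq}^{\pm1}$ increases $\mathcal N_p$ and $\mathcal N_q$ by at most a constant factor.

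(b) $\mathcal U_{pq}(h_p+h_q+V_{pq})\mathcal U_{pq}^\dagger\simeq h_p+h_q+\tilde V_{pq}$, where $e_{pq}-n_{pq}\lesssim\tilde V_{pq}\lesssim e_{pq}$.

(c) Conjugation changes by $\simeq0$ both $Ns_b$, for any bond leaving $p\cup q$, and the $\tilde V$ of any other pair in a disjoint family of plaquettes.

*Proof.* Call the classical set $F_p=F_q=0$ the ideal set. On it, $\gamma_p^2=\gamma_q^2=\frac14$ and all entries leaving $p$ or $q$ vanish.

*Step 1: negligible terms.* Let $Y,Y'$ be operators $E_{ij}/\sqrt N$ that leave $p$ or leave $q$. By (4) and Lemma 1(a), $Y^\dagger Y\le C(1+m_p+m_q)$.

Let $P$ be a polynomial that vanishes on the ideal set. By (4) and (7), the distance to that set is at most $C(F_p+F_q)^{1/4}$. Lemma 1(a) then gives
$$P^\dagger P\le C\eta^{1/4}(1+G_p^{2n}+G_q^{2n}).$$
Lemma 1(b) gives $Y^\dagger G_p^{2n}Y\le CNG_p^{2n}\le C\mathcal N_p$. By Cauchy–Schwarz,
$$P\simeq0,\qquad Y'PY\simeq0.\tag{10}$$
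The same holds if $P$ is $o(1)$ times any polynomial. Since $Y/\sqrt N$ vanishes on the ideal set, (10) covers terms $YYY/\sqrt N$ and $YYYY/N$.

*Step 2: the oscillators.* Collect $Y_{ij}=E_{ij}/\sqrt N$, with $i\in p$ and $j\in q$, into a 16-component vector. Its components commute, and
$$[Y_a,Y_{a'}^\dagger]=\Sigma_{aa'},\qquad\Sigma Y=\gamma_pY-Y\gamma_q .$$
On the ideal set, $\Sigma$ has eigenvalues $1,-1,0$ with multiplicities $4,4,8$. Let $P_\pm=(\Sigma^2\pm\Sigma)/2$.

For a matrix $M$ of polynomials in $\gamma_p,\gamma_q$, define $\mathcal Q(M)=Y^\dagger MY+\frac12\mathrm{tr}(M\Sigma)$, taking the Hermitian part when $M$ is classically Hermitian. By (10), $\mathcal Q(M)$ depends only on the values of $M$ on the ideal set, up to $\simeq$. Commutators with the coefficients produce only terms covered by (10), so
$$[\mathcal Q(M),\mathcal Q(M')]\simeq\mathcal Q(M\Sigma M'-M'\Sigma M).\tag{11}$$

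The kernel of $\Sigma$ can be dropped. On the ideal set, $(1-\Sigma^2)Y=2\gamma_p(\gamma_pY+Y\gamma_q)$. The bracket is $N^{-3/2}$ times the off-diagonal block of $\mathbf E^2$, where $\mathbf E=(E_{ij})_{i,j\in p\cup q}$.

In the U(8) representation with highest weight $(\ell_a+N/2)_a$, the eigenvalues of the operator matrix $\mathbf E$ lie within 8 of the $\ell_a$ [19]. Let $Nm$ be the deficit of the U(8) Casimir from its maximum. Then $Nm\ge\sum_a(N^2/4-\ell_a^2)$, so
$$\|(\gamma_pY+Y\gamma_q)\psi\|^2\le C\langle(1+m)^2\rangle/N .$$
The operator $m$ commutes with every polynomial on $p\cup q$. It satisfies $m\le m_p+m_q+C$, and (4) gives $m\le CN\eta^{1/4}(1+G_p+G_q)$. Hence $(1+m)^2/N\simeq0$, and
$$\mathcal Q(M)\simeq\mathcal Q(\Sigma^2M\Sigma^2).\tag{12}$$

*Step 3: diagonalization.* Let $J$ project onto the components on the joining bonds. Then $V_{pq}=-2\mathcal Q(J)$ and $n_{pq}=\mathcal Q(1)-4$.

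On the ideal set, $JP_+J=JP_-J$. This matrix has diagonal entries $1/4$. For an aligned pair, its off-diagonal entry is $-\gamma_{ii'}\gamma_{j'j}$, of modulus $1/8$. Its eigenvalues $g_k$ are therefore $1/4$ for an offset pair, and $3/8$ and $1/8$ for an aligned pair.

For its unit eigenvectors $f_k$, put $f_k^\pm=P_\pm f_k/\sqrt{g_k}$. On the plane spanned by $f_k^+,f_k^-$ we have, in terms of Pauli matrices,
$$\Sigma=\sigma_z,\qquad\Sigma^2J\Sigma^2=g_k(1+\sigma_x).$$
Let $T=-r_k\sigma_y$ on these planes, with $e^{4r_k}=(1-2g_k)^{-1}$, and let $T=0$ elsewhere. Define
$$\Theta=\mathcal Q(T),\qquad\mathcal U_{pq}=e^{i\Theta}.$$
The eigenvalues $g_k$ are constant on the ideal set. By Lagrange interpolation, $T$ and the other matrices below are therefore polynomials in $\Sigma$ and $J$. In particular $\Theta$ commutes with the charges.

To prove (a), note that the leading part of $i[\Theta,m_p]$ is $N$ times a polynomial quadratic in the entries joining $p$ to $q$. The leading part of $i[\Theta,F_p]$ is such a polynomial times factors $s_b-\frac18$. By (4) and Lemma 1(a),
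$$\pm i[\Theta,m_p]\le C(1+m_p),\qquad\pm i[\Theta,F_p]\le C(F_p+\eta).$$
Expand $[\Theta,G_p^{2n+1}]$ and move $G_p^n$ to each side with Lemma 1(b). Since $N\eta^2\ge1$, this gives $\pm i[\Theta,G_p^{2n+1}]\le CG_p^{2n+1}$. Gronwall's inequality proves (a), for $e^{i\tau\Theta}$ with any $|\tau|\le1$. Consequently, negligible terms stay negligible along this flow.

For (b), write
$$h_p+h_q+V_{pq}=[m_p+m_q-2\mathcal Q(1)]+\mathcal Q(2-2J)+(h_p-m_p)+(h_q-m_q).$$
The square bracket is $m$ plus a constant, and commutes with $\Theta$. The last two terms have negligible commutators with $\Theta$ by (8) and (10), because the gradient of $\nu_p$ vanishes on the ideal set and $A/N=o(1)$.

By (11) and (12), the flow turns $\mathcal Q(2-2J)$ into $\mathcal Q(M_\tau)$, where on each plane
$$M_\tau=e^{\tau r_k\sigma_x}\,[2-2g_k(1+\sigma_x)]\,e^{\tau r_k\sigma_x}.$$
At $\tau=1$ this equals $2\sqrt{1-2g_k}$. Thus $\tilde V_{pq}=-\mathcal Q(W)$, where $W=2-2\sqrt{1-2g_k}$ on each plane and $W=0$ elsewhere. Note that $-\frac12\mathrm{tr}\,W$ gives (9). Because $g_k\le3/8$, we have $0\le W\le\Sigma^2$.

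Let $M$ be either $W$ or $\Sigma^2-W$. It is nonnegative and commutes with $\Sigma$. Ordering its $P_+$ part normally and its $P_-$ part antinormally gives $\mathcal Q(M)\gtrsim\frac12\mathrm{tr}\,M$. These two inequalities are the bounds in (b).

For (c), the commutator of two distinct outgoing operators $Y$ from different pairs is zero or $N^{-1/2}$ times a third one. Every resulting term is covered by (10). ∎

**Lemma 5.** If $q$ ranges over disjoint plaquettes adjacent to $p$, then $\sum_qn_{pq}\le m_p+o(1)(\mathcal N_p+\sum_q\mathcal N_q)$.

*Proof.* Both $\sum_q n_{pq}$ and $m_p$ commute with the charges and have norm $O(N)=o(1)U$. It suffices to treat neutral states.

Put $S_i^{\alpha\beta}=c_{i\alpha}^\dagger c_{i\beta}-\frac12\delta_{\alpha\beta}$ and $S_i\cdot S_j=\sum S_i^{\alpha\beta}S_j^{\beta\alpha}$. For $i\neq j$ we have $E_{ij}E_{ji}=N/4-S_i\cdot S_j$. With $Z$ the union of the $q$, it follows that
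$$Nm_p=S_p\cdot S_p,\qquad N\sum_qn_{pq}=-S_p\cdot S_Z .$$

Let $p$ and $Z$ carry traceless highest weights $a$ and $b$, so that $|b_\alpha|\le|Z|/2$. The Casimir is $\mathcal C(a)=|a|^2+2\rho\cdot a$, with $\rho_\alpha=(N+1)/2-\alpha$. Each component of the tensor product has highest weight $b+w$, with $w$ a weight of the representation $a$. On that component,
$$2S_p\cdot S_Z=2b\cdot w+|w|^2+2\rho\cdot w-\mathcal C(a)\ge-|Z|\,\|a\|_1-2\mathcal C(a).$$
Also $\mathcal C(a)\ge\sum_{\alpha<\beta}(a_\alpha-a_\beta)\ge N\|a\|_1/2$. Hence $\sum_qn_{pq}\le(1+|Z|/N)m_p$. ∎

These lemmas let us cut plaquettes out of the system and put them back at known cost. Take a family of disjoint plaquettes and a subfamily $\mathcal P$ whose neighboring sites are all covered by the family. Let $\mathcal U$ be the product of the $\mathcal U_{pq}$ over adjacent pairs with a member in $\mathcal P$. We call $\mathcal U$ the dressing. Let $\mathcal N$ be the sum of $\mathcal N_p$ over the plaquettes in these pairs, and let $\mathcal P^c$ be the set of sites outside $\mathcal P$.

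**Proposition 6.**
$$|\mathcal P|\mathcal E_*-o(1)\mathcal N\ \le\ \mathcal U\hat H\mathcal U^\dagger-\hat H_{\mathcal P^c}-\sum_{\rm pairs}e_{pq}\ \le\ \sum_{p\in\mathcal P}h_p+o(1)\mathcal N.\tag{13}$$

*Proof.* A quartic term that crosses the boundary of one of these plaquettes contains two entries leaving it. It is negligible by (10), since $A/N=o(1)$. Remove such terms, apply Lemma 4 pair by pair, and restore those in $\hat H_{\mathcal P^c}$. Each plaquette belongs to a bounded number of pairs, so the errors sum to $o(1)\mathcal N$. This gives the upper bound.

For the lower bound, assign each pair to a member in $\mathcal P$. By Lemma 5, the terms $-n_{pq}$ assigned to $p$ sum to at least $-m_p$, up to negligible terms. Lemma 3 bounds $h_p-m_p$ from below. ∎

## VI. Removal of domain walls

For each site $x$, define the polynomial
$$P_x=\prod_\sigma\ \sum_{b\text{ within distance 2 of }x}(s_b-s_b^\sigma)^2 .$$
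Let $\beta_x\ge0$ be a self-adjoint ordering of $P_x$ plus $C/N$. It is small only where the state looks like one of the four crystals. In this section, two sites are neighbors if they are at distance one.

**Proposition 7.** For every state and every connected set $X$,
$$\sum_{x\in X}\langle\beta_x\rangle\le C\langle H-\mathcal E_0\rangle+o(1)|X| .\tag{14}$$

The error in (14) is proportional to $|X|$ and does not grow with the volume. To prove it, we locate the defects attached to $X$ by weak measurements, and then remove them.

### A. Weak measurements

Measure $F_p$ with Kraus operators proportional to $\exp[-(y-F_p)^2/4\delta^2]$. Call the outcome, clipped to $[0,1]$, the reading $y_p$. Averaged over outcomes, the measurement is conjugation by $e^{i\xi F_p}$ with $\xi$ Gaussian of variance $1/4\delta^2$. It changes any polynomial by $o(1)$. It raises the mean energy by at most
$$\|[F_p,[F_p,H]]\|/8\delta^2\le Cu/(N\delta^2)=o(1).$$

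The accuracy of a reading is controlled by
$$\Pi_p=N^2\,|(F_p-y_p+i\delta)/\eta|^{2n}.$$
Just after the measurement, its mean is at most $CN^2(\delta/\eta)^{2n}=o(1)$. By Lemma 1(b) and Gronwall's inequality, conjugation by $e^{i\xi F_{p'}}$ multiplies $\langle\Pi_p\rangle$ by at most $e^{C|\xi|/N\delta}$. This factor has bounded mean, and only eight other plaquettes overlap $p$. For the same reason the rotation $e^S$ costs a bounded factor.

Let $\Pi$ be the sum of $\langle\Pi_p\rangle$ over measured plaquettes. If each is measured once, in any adaptive order, the mean of $\Pi$ is thus $o(1)$ times the mean number of measurements. This holds before and after the rotation.

Accept a plaquette if it reads at most $\eta$ and no overlapping plaquette does. Accepted plaquettes are disjoint and satisfy $N^2G_p^{2n+1}\le C(1+\Pi_p)$. A site in no accepted plaquette is *uncovered*.

Fix an integer $k_0$, to be chosen below, and let $r_0=20(k_0+3)$. A site is *perfect* if all sites within distance $r_0$ are covered by accepted plaquettes of a single crystal. Otherwise it is *defective*.

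### B. Exploration

Start with $R=X$, and measure the plaquettes needed to classify the sites of $R$. Add the neighbors of each defective site and repeat. If $|R|$ reaches $L/4$, add once a full row and a full column through $R$, and continue. When the process stops,
$$|R|\le C(|X|+n_{\rm def}),\tag{15}$$
where $n_{\rm def}$ counts the defective sites of $R$. At most $C|R|$ measurements have been made.

Regard $R$ as a connected union of closed unit squares. It either lies in a disc or cuts the torus open. In both cases, each component $\Omega$ of its complement has a connected boundary. The sites of $R$ along that boundary are perfect, so they all show the same crystal $\sigma(\Omega)$.

For $j\le k_0+1$, define the *piece* in $\Omega$ as the union of the plaquettes of $\sigma(\Omega)$ in $\Omega$ at distance more than $20j$ from $R$. Let $\Lambda_j$ be the complement of the pieces, so $|\Lambda_j|\le C|R|$.

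Fix the outcomes, and rotate the resulting state by $e^S$. In this state define
$$\Delta=\langle H'\rangle-\mathcal E_0\ge0,\qquad I_j=\sum_{i\in\Lambda_j}U\langle Q_i^2\rangle+\sum_{\text{accepted }p\subset\Lambda_j}\langle\mathcal N_p\rangle .$$

### C. Trial state

Let $j\le k_0$. Choose a family $\mathcal P$ of accepted plaquettes in $\Lambda_j$ that has only covered neighbors and includes all those adjacent to the pieces. Let $Z$ be the rest of $\Lambda_j$. We build a trial state in four steps:

1. Apply the dressing of $\mathcal P$.
2. Discard $\Lambda_j$.
3. Translate each piece by at most one step in each direction, so that its crystal becomes a fixed reference crystal.
4. Fill the remaining sites with $|\Lambda_j|/4$ copies of $\Psi_*$, and apply the inverse of their dressing.

The pieces remain disjoint and non-adjacent. By covariance, step 3 preserves the energy inside each piece. The terms $B$ and $B'$ that touch the replaced region or a dressed plaquette contribute $o(1)(I_{j+1}+|R|)$, both before and after.

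The number of bonds touching the replaced region is fixed by its area and perimeter, which step 3 preserves. The number of bonds in dressed pairs therefore changes by $O(|Z|)$. Such a bond carries energy $e_2/2$ in an aligned pair and $e_1$ in an offset pair. In the trial state all dressed pairs are aligned.

The trial energy is at least $\mathcal E_0$. Use the lower bound of (13) before the operation and the upper bound after it. This gives
$$\Delta\ge(e_1-\tfrac12e_2)\,n_{\rm off}+\big\langle\hat H_Z-\tfrac14|Z|\mathcal E_*\big\rangle'-C|Z|-o(1)(I_{j+1}+|R|).\tag{16}$$
Here $n_{\rm off}$ counts the offset pairs with a member in $\mathcal P$, and the prime denotes the state after step 1. With $\lambda=N/50$,
$$\hat H_Z-\tfrac14|Z|\mathcal E_*\ge\sum_{i\in Z}\Big\{\lambda D_i+[\lambda D_i+A(v_i-v_*)]+\frac U2Q_i^2\Big\}-C|Z| .\tag{17}$$
Each of the three terms in braces is at least $-C$, by Lemmas 1 and 2. We now apply (16) twice.

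First, let $\mathcal P$ contain only the plaquettes adjacent to the pieces. The dressing then leaves a neighborhood of $\Lambda_{j-1}$ untouched. Lemma 2(b) gives $m_p\le C(1+\lambda D_i+\Pi_p)$ for accepted $p\ni i$ there. Hence
$$I_{j-1}\le C(\Delta+|R|+\Pi)+o(1)I_{j+1}.$$
Trivially $I_j\le CN^4(|R|+\Pi)$. The exponent in $o(1)$ does not depend on $k_0$. Choosing $k_0$ large and iterating therefore gives
$$I_2\le C(\Delta+|R|+\Pi).\tag{18}$$

Second, take $j=1$, and let $\mathcal P$ contain all accepted plaquettes in $\Lambda_1$ at distance more than 10 from every uncovered site. Then $|Z|\le Cn_{\rm unc}$, where $n_{\rm unc}$ counts the uncovered sites of $\Lambda_1$. The dressing does not act near those sites. At each of them,
$$\langle\lambda D_i+A(v_i-v_*)\rangle\ge cA\eta-C-C\sum_{p\text{ near }i}\langle\Pi_p\rangle .\tag{19}$$
To see this, suppose first that all four plaquettes at $i$ read above $\eta$. Then classically
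$$\min_pF_p\ge\frac\eta2-\frac2\eta\sum_p(F_p-y_p)^2,$$
and Lemmas 2(a) and 1(a) apply. Otherwise, two overlapping plaquettes near $i$ both read at most $\eta$. They have at least three bonds at a common site, whose strengths sum to at most $1/4$. So their $F$'s sum to at least $c$, and their $\langle\Pi_p\rangle$ sum to at least $cN^2$. This proves (19).

Since $A\eta\ge N^\epsilon$, the gain (19) exceeds the loss $C|Z|$. Every defective site of $R$ is within bounded distance of an uncovered site or an offset pair. These lie in $\Lambda_1$, because each $\Omega$ carries a single crystal within distance $r_0$ of $R$. Thus $n_{\rm def}\le C(n_{\rm off}+n_{\rm unc})$, and (16)–(19) give
$$c\,n_{\rm def}\le2\Delta+C\Pi+o(1)|R| .$$

Now average over the outcomes, denoted by a bar. By Sec. VI A, $\bar\Delta\le\langle H-\mathcal E_0\rangle+o(1)\overline{|R|}$ and $\bar\Pi\le o(1)\overline{|R|}$. With (15), we obtain
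$$\overline{n_{\rm def}}\le C\langle H-\mathcal E_0\rangle+o(1)|X| .$$

At a perfect site, (4) gives $\beta_x\le o(1)+C\eta\sum_{p\text{ near }x}\Pi_p$. At a defective site, $\beta_x\le C$. Only boundedly many measurements affect $\beta_x$, each by $o(1)$ on average. This proves Proposition 7. ∎

## VII. Phase diagram

### A. The plaquette phase

Let $\psi$ be a ground state and $X$ a connected set. Choose $X'\subset X$ with mutual distances above 20 and $|X'|\ge c|X|$. For $0\le\lambda\le\lambda_0$, with $\lambda_0$ fixed, put
$$\Phi=\prod_{x\in X'}(1+\lambda\beta_x).$$
Each hopping term meets at most one factor, and $\Phi$ commutes with the charges. Hence
$$\langle\Phi\psi|H-\mathcal E_0|\Phi\psi\rangle=\tfrac12\langle[\Phi,[H,\Phi]]\rangle\le C\lambda^2\frac uN|X|\,\|\Phi\psi\|^2 .$$
Applying Proposition 7 to $\Phi\psi$ gives $\partial_\lambda\ln\|\Phi\psi\|^2\le o(1)|X|$. For large $N$, therefore, $\langle\Phi\rangle\le2^{|X'|}$ at $\lambda=\lambda_0$.

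Now measure every $s_b$ in $\psi$ with the Gaussian Kraus operators of Sec. VI A, in four rounds of disjoint bonds. Joint moments of the outcomes equal the corresponding operator products up to $o(1)$ in norm. Indeed, between eigenvalues $a$ and $a'$ of the measured operator, inserting $y^j$ multiplies the averaged channel by $((a+a')/2)^j+O(\delta^2)$. In particular, the mean of $P_x(y)$ is the expectation of a nonnegative operator $\beta_x+o(1)$, supported within distance 7 of $x$. These operators factorize over $X'$.

Fix a small $\theta'>0$. Call $x$ *faulty* if no crystal matches the outcomes within distance 2 of $x$ to accuracy $\theta'$. Then $P_x(y)\ge\theta'^8$, and so
$$\Pr(\text{all of }X\text{ is faulty})\le\theta'^{-8|X'|}\Big\langle\prod_{x\in X'}(\beta_x+\lambda_0^{-1})\Big\rangle\le\Big(\frac2{\theta'^8\lambda_0}\Big)^{|X'|}.\tag{20}$$

Neighboring non-faulty sites show the same crystal. Suppose that two sites are not both non-faulty with the same crystal. Then some connected faulty set contains or surrounds one of them, or has at least $L/4$ sites. There are at most $C^l$ sets of size $l$ of the first kind, and $L^2C^l$ of the second. By (20), the total probability is as small as we wish for large $\lambda_0$, uniformly in the two sites and in $L\ge L_0$.

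Let $w_\sigma$ be the probability that the origin shows $\sigma$, given that it is not faulty. Choosing first $\theta'$, then $\lambda_0$ and then $N_0$ proves (3).

It remains to evaluate $\chi_D$. A product of copies of $\Psi_*$ shows that $\mathcal E_0\le L^2(\mathcal E_*/4+C)$. Equation (17) on the whole torus then shows that, in $e^S\psi$, the average probability for a site to be charged is at most $C/(u^2N)$.

In the original energy units,
$$e^SK_be^{-S}=\frac{4tN}us_b+O_b+O(tN/u^2).$$
Here $O_b$ is local, has norm $O(tN)$, and has no matrix elements between neutral states. The first term is the neutral part $2K_b^2/U$ of the first-order commutator.

For distant bonds, $|\langle O_b^\dagger O_{b'}\rangle|$ is at most $C(tN)^2$ times the square root of the probability of a nearby charge. The staggered average of $O_b$ therefore has mean square at most
$$C(tN)^2\big[L^{-2}+(u\sqrt N)^{-1}\big].$$
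As $L\to\infty$, this is $o(1)(tN/u)^2$, because $u\le N^{1/2-\epsilon}$.

The rotation changes $s_b$ by $O(1/u)$. By (3), the staggered average of $s_b$ has mean square arbitrarily close to $1/16^2$ in each direction. Thus $\chi_D/L^2$ approaches $2(4tN/u)^2/16^2=(t^2N^2/U)^2/8$, to any prescribed relative accuracy. This completes the proof of Theorem 1. ∎

### B. The dimer side

Let $\kappa<0$ and $a_i=\sum_{b\ni i}s_b(\frac14-s_b)$. When $D_i=0$, the site lies in a dimer or a box, and (6) gives $v_i-\frac7{64}=|\kappa|a_i/8$. By compactness, for each $\theta>0$ we have classically
$$\big|v_i-\tfrac7{64}-|\kappa|a_i/8\big|\le\theta+C_\theta D_i .$$
A product of singlet dimers has $\langle D_i\rangle,\langle a_i\rangle=O(1/N)$. Hence
$$\mathcal E_0\le L^2\big[-N/4+A(\tfrac7{64}+\theta)+C_\theta\big].$$
Since $A\ll N$, Eq. (5) and Lemma 1(a) also give
$$H'\ge L^2\big[-N/4+A(\tfrac7{64}-\theta)-C_\theta\big]+\frac{A|\kappa|}8\sum_ia_i .$$
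Divide by $AL^2$, and let $N\to\infty$ and then $\theta\to0$. Undoing the rotation costs $O(1/u)$. Theorem 2 follows. ∎

## VIII. Conclusions

In the coupling window (2) and at large $N$, the staggered flux changes the ground state of the Hubbard model at $\phi_c=\arccos(37/60)\approx0.288\pi$. For $\phi_c<\phi\le\pi$, the ground state is a plaquette crystal with true long-range order. For $0\le\phi<\phi_c$, it consists locally of dimers. The threshold comes from the fourth-order energy (6), and the crystal from the zero-point energies (9).

This proves at large $N$ the flux-induced plaquette order that Ref. [3] inferred from SU(4) simulations. Our $N_0$ is not explicit, and the theorems do not cover $N=4$, where the competing phase is an antiferromagnet. They also do not address the critical exponents or excitation gaps reported there. Long-range order on the dimer side is not proved here.
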